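\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\ts}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\rt}{\longrightarrow}
\newcommand{\lie}{\mathfrak{sl}_2}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\D}{D}

\begin{document}

\title{The diagonal of the Fano threefold $V_5$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Faenzi's resolution of the diagonal of $V_5$,
including its self--duality and the uniqueness of its maps.

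The complex is read off from the Casimir operator of $\lie$. Its
exactness depends on one determinant, which is constant and is evaluated
at a single point.
\end{abstract}

\maketitle

\section{Introduction}

Among the Fano threefolds with $b_2=1$ and $b_3=0$, the first one after
$\p^3$ and the quadric is the del Pezzo threefold $V_5$, a smooth linear
section of the Grassmannian of $2$-planes in a $5$-dimensional vector
space. It inherits a universal subbundle $U$ and a quotient bundle $Q$.

On projective spaces and Grassmannians, Beilinson \cite{Be} and Kapranov
\cite{Ka} resolve the diagonal by the Koszul complex of a tautological
section. That section still cuts out the diagonal $\Delta$ of $V_5$, but
it gives six equations for a subvariety of codimension three. Faenzi
\cite[Theorem 4.1]{Fa} found the replacement for the Koszul complex: a
self--dual, $\SL(2)$-equivariant resolution with terms of rank
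$1,6,6,1$. The purpose of this note is to simplify the proof of his
theorem.

The argument in \cite{Fa} starts from the mutation sequence
$0\to Q(-1)\to U^{\oplus3}\to Q^*\to0$. It writes the kernel of the
middle differential as an intersection of two subbundles, and compares
this with the image of the preceding differential, over an arbitrary
pair of points, through several commutative diagrams. A second route
starts from Orlov's full exceptional collection \cite{Or}, which
Kuznetsov recovered in \cite[Section 6.1]{Ku}. One then computes the
dual collection and uses the filtration of $\OO_\Delta$ attached to a
full exceptional collection, see \cite[Section 1.2]{Sa}.

Here we use neither mutations nor exceptional collections, and we never
determine a kernel at a variable point. Away from $\Delta$, a complex of
the above shape is exact when a certain map between bundles of rank $5$
is invertible. \emph{These two bundles have the same determinant.} So
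the determinant of the map is a constant, and one pair of points decides
the matter. Exactness then extends over $\Delta$, because $\Delta$ has
codimension three.

In section (\ref{structure}) we fix the model of $V_5$ and list six
values of the Casimir operator. In section (\ref{bundles}) we determine
three spaces of sections, which are needed only for uniqueness. Section
(\ref{resolution}) contains the theorem and its proof.

The tools are classical. The determinant is an instance of Cayley's
determinant of a complex, see \cite[Appendix A]{GKZ}, and the extension
over $\Delta$ is a simple case of the acyclicity lemma of Peskine and
Szpiro \cite{PS}. The deduction of uniqueness from Schur's lemma is
Faenzi's. What seems to be new is the reduction of his theorem to one
point, together with the presentation of the complex by a single
symmetric form.

\section{Quasi--homogeneous structure}\label{structure}

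We work over an algebraically closed field $k$ of characteristic zero.
Projective spaces and bundles parametrize lines. Let $Y_d$ be the
irreducible $\SL(2)$-module of binary forms of degree $d$. Put $V=Y_4$,
with basis $e_i=x^{4-i}y^i$ for $0\le i\le4$. The standard basis of
$\lie$ acts by
\[
\xi_0e_i=(4-2i)e_i,\qquad \xi_+e_i=ie_{i-1},\qquad
\xi_-e_i=(4-i)e_{i+1}.
\]
The module $V$ has an invariant nondegenerate symmetric form $(\ ,\ )$.
By weights, $(e_i,e_j)\neq0$ exactly when $i+j=4$. We use the same
symbol for the product form on $V\ts V$, and we write
$e_{ij}=e_i\ts e_j$ and $a\wedge b=a\ts b-b\ts a$.

One has $\wedge^2V=Y_6\oplus Y_2$. The summand $Y_6$ has highest weight
vector $e_0\wedge e_1$ and lowest weight vector $e_3\wedge e_4$. The
threefold, with its $\SL(2)$-action, is
\[
V_5=\G(2,V)\cap\p(Y_6)\subset\p(\wedge^2V),
\]
see \cite{MU} and \cite[Section 7.1]{CS}. All we use about this
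intersection is that it is smooth, irreducible and of dimension three.
We write $U_p\subset V$ for the plane corresponding to $p\in V_5$, so
that $\wedge^2U_p\subset Y_6$.

\begin{dfn}
Let $\Omega=\frac12\xi_0\ts\xi_0+\xi_+\ts\xi_-+\xi_-\ts\xi_+$ be the
Casimir tensor, acting on $V\ts V$. Define a bilinear form on $V\ts V$
by $\beta(m,n)=(\Omega m,n)$.
\end{dfn}

The operator $\Omega$ commutes with $\SL(2)$ and with the exchange of
the two factors. It is self--adjoint, since each element of $\lie$ is
skew--adjoint on $V$. Hence $\beta$ is symmetric, and it is preserved by
$\SL(2)$ and by the exchange. The formula
\[
\Omega e_{ij}=2(2-i)(2-j)\,e_{ij}+i(4-j)\,e_{i-1,j+1}
+(4-i)j\,e_{i+1,j-1}
\]
gives
\begin{equation}\label{table}
\begin{aligned}
&\Omega e_{00}=8e_{00},&\qquad
&\Omega e_{01}=\Omega e_{10}=4e_{01}+4e_{10},\\
&\Omega e_{02}=8e_{11},&
&\Omega e_{11}=3e_{02}+2e_{11}+3e_{20},\\
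&\Omega e_{12}=2e_{03}+6e_{21}.
\end{aligned}
\end{equation}

\begin{lem}\label{vanishing}
For every $p\in V_5$:
\begin{enumerate}[i)]
\item $(\xi a,b)=0$ for all $\xi\in\lie$ and $a,b\in U_p$;
\item $\wedge^2U_p$ lies in the kernel of $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The rule $a\wedge b\mapsto(\xi\mapsto(\xi a,b))$ defines an equivariant
map $\wedge^2V\to\lie^*\simeq Y_2$. It vanishes on $Y_6$ by Schur's
lemma, which gives i). By (\ref{table}), $\Omega$ kills $e_0\wedge e_1$.
Hence it kills $Y_6$, which gives ii).
\end{proof}

\section{Vector bundles and their sections}\label{bundles}

The planes $U_p$ form the subbundle $U\subset V\ts\OO$, with quotient
$Q$. We have $\det U=\OO(-1)$ and $\det Q=\OO(1)$, whence
$U^*(-1)\simeq U$ and $Q(-1)\simeq\wedge^2Q^*$.

The next lemma is well known, cf.\ \cite[Sections 2 and 3]{Fa}. We
include a direct proof. The projection $\p(U)\to\p(V)$ appearing in it
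is studied in detail in \cite{Sa}.

\begin{lem}\label{sections}
There are isomorphisms of $\SL(2)$-modules
\[
\HH^0(U^*)\simeq Y_4,\qquad \HH^0(Q)\simeq Y_4,\qquad
\HH^0(U^*\ts Q^*)\simeq Y_2.
\]
\end{lem}

\begin{proof}
Consider the projections $\p(U)\to\p(V)$ and $\p(Q^*)\to\p(V^*)$. The
fibre of the first over $[v]$ is the projectivized kernel of
\[
v\wedge-\colon V/kv\rt\wedge^2V/Y_6,
\]
a linear map from dimension $4$ to dimension $3$. The fibre of the
second over a hyperplane $A\subset V$ is the intersection of the quadric
$\G(2,A)\subset\p^5$ with $\p(Y_6\cap\wedge^2A)$, a linear space of
dimension at least $2$. In both cases all fibres are nonempty and
connected.

Let $\pi$ be either projection. Its source is integral, so the finite
part of its Stein factorization is a bijective morphism from a variety
onto $\p^4$. This morphism is birational, as the characteristic is zero,
and so it is an isomorphism, as $\p^4$ is normal. Thus $\pi_*\OO=\OO$.
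Taking sections of $\pi^*\OO(1)$ gives $\HH^0(U^*)=V^*$ and
$\HH^0(Q)=V$.

Now tensor $0\to Q^*\to V^*\ts\OO\to U^*\to0$ by $U^*$. This identifies
$\HH^0(U^*\ts Q^*)$ with the space of bilinear forms on $V$ that vanish
on every $U_p$. Such forms are alternating, because the planes $U_p$
cover $V$. The lines $\wedge^2U_p$ span the irreducible module $Y_6$, so
the space in question is $(\wedge^2V/Y_6)^*\simeq Y_2$.
\end{proof}

\section{Resolution of the diagonal}\label{resolution}

Let $\tau$ be the involution $(p,q)\mapsto(q,p)$ of $V_5\times V_5$. The
subscripts $1$ and $2$ on $U$ and $Q$ denote pull--back from the two
factors.

\begin{thm}[Faenzi]\label{main}
There is an exact sequence on $V_5\times V_5$
\[
0\to\OO(-1,-1)\xrightarrow{d_2}U\bx\wedge^2Q^*\xrightarrow{d_1}
Q^*\bx U\xrightarrow{d_0}\OO\to\OO_\Delta\to0.
\]
Up to a scalar, each $d_i$ is the only $\SL(2)$-invariant morphism
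between its source and its target. The complex $\CC_\Delta$ formed by
the four bundles, in degrees $-3,\dots,0$, satisfies
\[
\CC_\Delta^*[3]\ts\OO(-1,-1)\simeq\tau^*\CC_\Delta.
\]
\end{thm}

In \cite{Fa} the twist by $-1$ is printed on the right--hand side of the
duality. This is a misprint, as the terms of degree $0$ show.

\begin{proof}
\emph{The complex.} Put $M=U_1\ts Q_2$ and $N=Q_1\ts U_2$. The
inclusions $\wedge^2U_1\subset U_1\ts V$ and
$\wedge^2U_2\subset V\ts U_2$ induce maps
\[
s\colon\wedge^2U_1\rt M,\qquad t\colon\wedge^2U_2\rt N.
\]
For $u\in U_p$, $a\in U_q$ and $v,w\in V$, the number
$\beta(u\ts v,w\ts a)$ is a sum of products $(\xi u,w)(\xi'v,a)$ with
$\xi,\xi'\in\lie$. By Lemma \ref{vanishing} i), it vanishes if
$w\in U_p$ or $v\in U_q$. So $\beta$ descends to a pairing
$M\ts N\to\OO$, and we obtain invariant maps
\[
\KK\colon\qquad \wedge^2U_1\xrightarrow{\ s\ }M\xrightarrow{\ \beta\ }
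N^*\xrightarrow{\ t^*\ }\wedge^2U_2^*.
\]
Both compositions vanish by Lemma \ref{vanishing} ii). The complex
$\CC_\Delta=\KK\ts\OO(0,-1)$ has the required terms.

If $u,u'$ is a local frame of $U_1$, then
$s(u\wedge u')=u\ts[u']-u'\ts[u]$. So $s$ has the same zero scheme as
the natural map $U_1\to Q_2$. This is the subscheme where $U_1=U_2$,
namely $\Delta$. The same holds for $t$, so the cokernel of $d_0$ is
$\OO_\Delta$.

\smallskip
\emph{Exactness away from $\Delta$.} Let
$\iota\colon W\hookrightarrow V_5\times V_5$ be the complement of
$\Delta$. Since $\Delta$ has codimension three in a smooth variety,
every vector bundle $F$ on $V_5\times V_5$ satisfies
\begin{equation}\label{depth}
\iota_*\iota^*F=F,\qquad R^1\iota_*\iota^*F=0.
\end{equation}
This is the vanishing of local cohomology below the depth, see
\cite[Corollary 1.9 and Theorem 3.8]{Ha}. In particular
$\HH^0(W,\OO)=k$.

On $W$ the maps $s$ and $t$ vanish nowhere, so their cokernels
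$\overline M$ and $\overline N$ are bundles of rank $5$. The complex
$\KK|_W$ is exact if and only if the induced map
$\overline\beta\colon\overline M\to\overline N{}^*$ is an isomorphism.
Now
\[
\det\overline M=\OO(-3,2)\ts\OO(1,0)=\OO(-2,2),
\qquad \det\overline N=\OO(2,-2).
\]
Therefore $\det\overline\beta$ is a section of $\OO_W$, that is, a
constant. It remains to find one point of $W$ where
$\beta\colon M\to N^*$ has rank $5$.

Take $U_p=\langle e_0,e_1\rangle$ and $U_q=\langle e_3,e_4\rangle$. The
orthogonal of $V\ts U_q$ in $V\ts V$ is spanned by the $e_{ij}$ with
$j\ge2$. So the rank we want is the dimension of $\Omega(U_p\ts V)$
modulo these vectors. Deleting them from (\ref{table}) leaves
\[
8e_{00},\qquad 4e_{01}+4e_{10},\qquad 8e_{11},\qquad
2e_{11}+3e_{20},\qquad 6e_{21},
\]
which are five independent vectors. Thus $\CC_\Delta|_W$ is exact.

\smallskip
\emph{Exactness along $\Delta$.} Let $Z$ be the image of $d_1$ on $W$.
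It cuts $\CC_\Delta|_W$ into two short exact sequences. Applying
$\iota_*$ to them and using (\ref{depth}), we get exact sequences
\[
0\to\CC_\Delta^{-3}\to\CC_\Delta^{-2}\to\iota_*Z\to0,\qquad
0\to\iota_*Z\to\CC_\Delta^{-1}\to\CC_\Delta^0.
\]
Hence $\CC_\Delta$ is a resolution of the cokernel of $d_0$, which is
$\OO_\Delta$.

\smallskip
\emph{Duality.} The exchange of factors in $V\ts V$ identifies $\tau^*M$
with $N$ and $\tau^*N$ with $M$. It takes $\tau^*s$ to $-t$ and
$\tau^*t$ to $-s$. Since the form $\beta$ is symmetric and is preserved
by the exchange, $\tau^*\beta$ becomes the transpose
$\beta^*\colon N\to M^*$. Changing signs of differentials does not
change the isomorphism class of a complex, so
$\tau^*\KK\simeq\KK^*[3]$. Twisting by $\OO(-1,0)$ gives the stated
formula.

\smallskip
\emph{Uniqueness.} By the K\"unneth formula and Lemma \ref{sections},
\begin{align*}
\Hom(\wedge^2U_1,M)&=\HH^0(U^*)\ts\HH^0(Q)\simeq Y_4\ts Y_4,\\
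\Hom(M,N^*)&=\HH^0(U^*\ts Q^*)^{\ts2}\simeq Y_2\ts Y_2,\\
\Hom(N^*,\wedge^2U_2^*)&=\HH^0(Q)\ts\HH^0(U^*)\simeq Y_4\ts Y_4.
\end{align*}
By Schur's lemma each of these spaces has a single line of invariants.
These lines are spanned by the nonzero maps $d_2$, $d_1$ and $d_0$.
\end{proof}

The generation statement in Orlov's theorem, which was not used above,
now follows by Beilinson's argument, as in \cite[Corollary 4.2]{Fa}.

\begin{corol}
Each of the collections $(\OO(-1),U,Q^*,\OO)$ and
$(\OO(-1),\wedge^2Q^*,U,\OO)$ generates $\D^b(V_5)$.
\end{corol}

\begin{proof}
Let $p_1,p_2$ be the projections. Any $F\in\D^b(V_5)$ is isomorphic to
$\mathbf Rp_{1*}(\CC_\Delta\ts p_2^*F)$. It is therefore built by cones
and shifts from the objects $A\ts\mathbf R\Gamma(B\ts F)$, where
$A\bx B$ runs over the terms of $\CC_\Delta$. This settles the first
collection. Exchanging $p_1$ and $p_2$ settles the second.
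\end{proof}

\begin{rmk}
By uniqueness, the differentials constructed here agree with those of
\cite{Fa} up to nonzero scalars. There $d_1$ is described as the
identity of $Y_2$. Under $Y_2\simeq\lie\simeq\lie^*$, that identity is a
multiple of the Casimir tensor.
\end{rmk}

\end{document}
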